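\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{open}{Open Problem}
\newcommand{\ssi}{\subseteq_i}
\newcommand{\si}{\supseteq_i}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\chair}{\mathsf{chair}}
\newcommand{\kite}{\mathsf{kite}}
\newcommand{\hammer}{\mathsf{hammer}}
\newcommand{\paw}{\mathsf{paw}}
\newcommand{\gem}{\mathsf{gem}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\F}{\mathcal{F}}

\title{Dichotomies for the Mim-Width of Bigenic Graph Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brettell, Horsfield, Munaro, Paesani and Paulusma began to classify the pairs $(H_1,H_2)$ for which $(H_1,H_2)$-free graphs have bounded mim-width. They posed four open problems, one of which was solved by Munaro and Yang. We solve two more in full, and the last one up to five trees.

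We obtain a complete dichotomy when $H_1$ and $H_2$ are forests, and a complete dichotomy when $H_1=K_r$ with $r\ge5$. For $H_1=K_4$ we leave two graphs $H_2$ open. When $H_1$ and $H_2$ are connected, we classify every pair except those formed by the triangle or the paw and one of five trees. In each bounded case a branch decomposition of constant mim-width can be found in polynomial time. We also determine all graphs $H$ for which $H$-free graphs have bounded sim-width; the path $P_5$ is not one of them.
\end{abstract}

\section{Introduction}

Mim-width was introduced by Vatshelle~\cite{Va}. It is bounded on every class of bounded clique-width, and on many others. If it is bounded and \emph{quickly computable} on a class, meaning that a branch decomposition of constant mim-width can be found in polynomial time, then \textsc{Independent Set}, \textsc{Dominating Set}, $k$-\textsc{Colouring} and many further problems are polynomial-time solvable on that class~\cite{BDJ}. One would therefore like to know exactly which hereditary classes have this property.

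\subsection{Known Results}

Brettell et al.~\cite{BHMPP} settled this for one forbidden induced subgraph and studied \emph{bigenic} classes, which are defined by two, $H_1$ and $H_2$. Their two summary theorems leave infinitely many cases open in each of four settings:
\begin{enumerate}
\item $H_1$ and $H_2$ are forests;
\item $H_1$ and $H_2$ are connected;
\item $H_1=K_r$ with $r\geq4$, where they ask about $H_2=tP_2+uP_3$;
\item $H_1=rP_1$.
\end{enumerate}
These are their Open Problems 1--4. Munaro and Yang~\cite{MY} solved the fourth and advanced the third. They left open $H_2\in\{P_2+P_3,2P_3\}$ for every $r\ge4$, and for $r=4$ also $2P_2+P_3$, $sP_1+P_2+P_3$ and $sP_1+2P_3$. We know of no progress on the first two problems.

\subsection{Our Results and Methodology}

We extend both summary theorems; the graphs below are defined in Section~\ref{s-pre}. In Section~\ref{s-bounded} we prove that mim-width is bounded and quickly computable for the pairs
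\[(2P_2,K_{1,3}+P_1),\ (\chair,\hammer),\ (P_5,\kite),\ (P_5,\overline{K_{1,4}+2P_1}),\ (K_3,S_{2,2,2}),\ (K_5,2P_3).\]
In Section~\ref{s-unbounded} we prove that it is unbounded for
\begin{gather*}
(2P_2,K_{1,3}+2P_1),\ (2P_2,\chair+P_1),\ (2P_2,\HH),\ (2P_2,\overline{\HH}),\ (P_5,K_5+P_1),\\
(K_3,2P_2+P_3),\ (K_4,2P_1+P_2+P_3),\ (K_6,P_2+P_3).
\end{gather*}
Section~\ref{s-soa} derives the three classifications (Theorems~\ref{t-forest}--\ref{t-conn}). They solve Open Problems 1 and 3 of~\cite{BHMPP}, and all of Open Problem 2 apart from five trees. No infinite family remains open in the first three settings. The same section gives the dichotomy for the sim-width of $H$-free graphs, where the case $H=P_5$ was left open by Bergougnoux, Korhonen and Razgon~\cite{BKR}.

For upper bounds we look for a simple set of edges outside which there is no large matching of the kind that mim-width counts. For $(K_5,2P_3)$-free graphs this set is found by first-order compactness. For lower bounds we add edges to a sparse graph of large treewidth, as in~\cite{BHMPP,MY}. The main new ingredient is a partition of an expander into many small cells, between which almost all edges can be added.

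\section{Preliminaries}\label{s-pre}

We follow the notation of~\cite{BHMPP}. In particular, $\ssi$ is the induced subgraph relation, $+$ is disjoint union, and $S_{h,i,j}$ is the subdivided claw with legs of lengths $h,i,j$. We write $u\sim v$ for adjacency.

The $\chair$ is $S_{1,1,2}$. The $\kite$ is its complement, a diamond with a pendant vertex attached to a vertex of degree~$2$. The $\paw$ and the $\hammer$ are a triangle with a pendant path of length $1$ and $2$, respectively, and $\gem=\overline{P_1+P_4}$. The tree $\HH$ has two adjacent vertices of degree~$3$ and four leaves. The graph $K_t\boxminus K_t$ consists of two $t$-cliques joined by a perfect matching. The graph $K_t\boxminus tP_1$ consists of a clique $\{a_1,\dots,a_t\}$, an independent set $\{b_1,\dots,b_t\}$ and the edges $a_ib_i$. We call an induced copy of it a \emph{spider} with \emph{legs} $a_ib_i$.

A vertex $v\notin X$ is \emph{mixed} on $X$ if it has a neighbour and a non-neighbour in $X$. If $X$ is connected, then $v$ is mixed on an edge of $X$. A \emph{module} is a set on which no vertex is mixed. A graph $G$ is \emph{prime} if it has no module $X$ with $1<|X|<|V(G)|$. An \emph{anticomponent} is the vertex set of a component of the complement.

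\section{Mim-Width: Definition and Tools}

A matching $x_1y_1,\dots,x_ty_t$ is \emph{semi-induced} if $x_i\not\sim y_j$ for $i\ne j$. A \emph{branch decomposition} of $G$ is a subcubic tree whose leaves are the vertices of $G$; each of its edges defines a cut of $G$. Its \emph{width} is the largest size of a semi-induced matching with all $x_i$ on one side of such a cut and all $y_i$ on the other. The \emph{mim-width} of $G$ is the least width of a branch decomposition. \emph{Sim-width} is defined in the same way using induced matchings. For brevity, we call a class \emph{tame} if its mim-width is bounded and quickly computable.

The first lemma follows from Ramsey's theorem, as observed in~\cite{KKST}.

\begin{lemma}\label{l-ramsey}
For every $t$, each sufficiently large semi-induced matching has $t$ edges whose ends induce $tP_2$, $K_t\boxminus tP_1$ or $K_t\boxminus K_t$.
\end{lemma}

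The next two lemmas are standard.

\begin{lemma}\label{l-prime}
A hereditary class is tame if its prime graphs form a tame class.
\end{lemma}
\begin{proof}
Let $X$ be a non-trivial module and $x\in X$. Decompose $G[X]$ and $G-(X\setminus\{x\})$ recursively, and attach the first tree at the leaf $x$ of the second. If two of the ends $x_i$ of a semi-induced matching lie in $X$, then so do the corresponding $y_i$. Hence the new width is at most the maximum of $1$ and the two old widths.
\end{proof}

\begin{lemma}\label{l-part}
Let $V(G)$ be partitioned into sets with given decompositions of width at most $w$. If every semi-induced matching whose edges all join different sets has size at most $c$, then we can construct a decomposition of $G$ of width at most $w+c$.
\end{lemma}
\begin{proof}
Attach the given trees along a path. Every cut splits at most one of the sets.
\end{proof}

Vatshelle~\cite{Va} showed that every branch decomposition of a graph $\Gamma$ has a cut containing a matching of size at least $\tw(\Gamma)/3$, and that some decomposition has no cut containing a matching larger than $\tw(\Gamma)+1$. For bounded treewidth the latter can be found in polynomial time~\cite{Bo}. This gives our last tool.

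\begin{lemma}\label{l-tw}
Let $\Gamma$ be a spanning subgraph of $G$.
\begin{enumerate}[(i)]
\item If $\tw(\Gamma)\le k$ and every semi-induced matching of $G$ avoiding $E(\Gamma)$ has size at most $c$, then $G$ has a decomposition of width at most $k+1+c$. For fixed $k$ it can be computed from $\Gamma$ in polynomial time.
\item Suppose that $E(\Gamma)$ can be oriented and partitioned into $q$ sets so that every matching within one set is semi-induced in $G$, with the tails as the $x_i$. Then $G$ has mim-width at least $\tw(\Gamma)/(6q)$. If these matchings are induced, the same holds for sim-width.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) is immediate. For (ii), take a matching of $\Gamma$ of size at least $\tw(\Gamma)/3$ in a cut. At least a $1/(2q)$ fraction of its edges lie in the same set and cross the cut in the same direction.
\end{proof}

\section{New Bounded Cases}\label{s-bounded}

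\subsection{Forbidding $2P_2$, the Hammer or the Kite}

\begin{theorem}\label{t-claw}
The class of $(2P_2,K_{1,3}+P_1)$-free graphs is tame.
\end{theorem}
\begin{proof}
Let $\Gamma$ consist of all legs of spiders with $25$ legs. By Lemma~\ref{l-ramsey}, semi-induced matchings avoiding $\Gamma$ have bounded size. We show that each vertex is the clique end of at most one such leg. Then each component of $\Gamma$ has at most one cycle, and Lemma~\ref{l-tw}(i) applies.

Suppose that $a$ is the clique end of distinct legs $ab$ and $ab'$. Let $a_ib_i$ and $a'_jb'_j$, for $1\le i,j\le24$, be the other legs of the two spiders. As $a$ is anticomplete to all $b_i$ and $b'_j$, each $b_i$ has at most two neighbours among the $b'_j$. So after relabelling, $I=\{b_1,\dots,b_6,b'_1,\dots,b'_6\}$ is an independent set of size $12$. From now on indices are at most $6$. Each of $b'$, $a_i$, $a'_j$ lies outside $I$ and has a non-neighbour in $I$, so it has at most two neighbours in $I$.

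Take three indices $i$ with $b_i\not\sim b'$ and $a_i\ne b'$. Of the resulting $18$ pairs $(i,j)$, at most $3+6$ satisfy $a_i\sim b'_j$ or $a'_j\sim b_i$. Fix another pair. Then $a_i\sim a'_j$, as $G$ is $2P_2$-free. Choose $l\ne i$ with $b_l$ adjacent to neither $b'$ nor $a'_j$. If $a_i\sim b'$, then $\{a_i,b_i,b',a'_j,b_l\}$ induces $K_{1,3}+P_1$. Otherwise $\{b,b',a_i,b_i\}$ induces $2P_2$ or $\{a,b,b',a_i,b_l\}$ induces $K_{1,3}+P_1$.
\end{proof}

A graph is $(\chair,\hammer)$-free exactly when it has the following property.
\begin{quote}
$(\dagger)$\quad A vertex mixed on an edge has at most one neighbour anticomplete to that edge.
\end{quote}
Prime $(P_5,\kite)$-free graphs were studied by Brandst\"adt and Mosca~\cite{BM}, and the structural facts we need for that class may well be contained in their work. We prove them for completeness.

\begin{lemma}\label{l-spider}
Let $G$ be prime, and either $(\chair,\hammer)$-free or $(2P_2,\kite)$-free. If $G$ contains a spider with at least four legs, then $G$ is a spider plus at most one vertex.
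\end{lemma}
\begin{proof}
Extend the spider to a maximal one, $S$, with clique $A$ and independent set $B$. We determine the possible \emph{traces} $N(v)\cap S$ of vertices $v\notin S$.

\emph{Case 1: $G$ is $(\chair,\hammer)$-free.} Suppose that $v$ has a neighbour in $S$. It has one in $A$, since otherwise $v\sim b_i$ for some $i$, and $a_i$ and the edge $vb_i$ violate $(\dagger)$. So let $v\sim a_i$. Then $v$ has a neighbour in every leg $a_jb_j$, since otherwise $a_i$ and this leg violate $(\dagger)$. If $v$ is not complete to $S$, it is mixed on a leg, so it has at most two neighbours in $B$. It is then mixed on a leg $a_jb_j$ with $v\not\sim b_j$, so it has at most one. The possible traces are therefore
\[\varnothing,\quad A,\quad S,\quad A-a_j+b_j,\quad A+b_j.\]

\emph{Case 2: $G$ is $(2P_2,\kite)$-free.} If $v$ has at most one neighbour in $A$, then it has none in $B$, by $2P_2$-freeness. If $v\sim a_i,a_j$ and $v\not\sim a_l$, then $\{a_i,a_j,v,a_l\}$ is a diamond. Hence $v\sim b_l$, and $v\not\sim b_m$ for $m\notin\{i,j,l\}$. It follows that the trace is $A-a_l+b_l$. If $v$ is complete to $A$, $v\sim b_i$ and $v\not\sim b_l$, then $\{v,a_i,b_i,a_l,b_l\}$ is a kite. The possible traces are therefore
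\[\varnothing,\quad A,\quad S,\quad A-a_j+b_j,\quad \{a_j\}.\]

For $s\in S$, let $X_s$ consist of $s$ and the vertices outside $S$ with the same neighbours in $S-s$ as $s$. We claim that $X_s$ is a module. Otherwise some $w\notin X_s\cup S$ distinguishes $s$ from some $s'\in X_s$. Its traces on the spiders $S$ and $S-s+s'$ then differ only at $s$. By our lists there are three possibilities.
\begin{itemize}
\item The traces are $A+b_j$ and $A-a_j+b_j$. Then $w\in X_s$.
\item The traces are $A$ and $A+b_j$. Then we are in Case 1 and $s=b_j$, but there $X_{b_j}=\{b_j\}$.
\item The traces are $\varnothing$ and $\{a_j\}$. Then we are in Case 2, so $s\not\sim s'$, and $s,s',w$ and two further vertices of $A$ form a kite.
\end{itemize}
So every $X_s$ is a module, hence a singleton, and only the traces $\varnothing$, $A$ and $S$ occur. Let $Z$, $R$ and $U$ be the corresponding vertex sets. By maximality, $Z$ is anticomplete to $R$. If $u\in U$ and $r\in R$ are non-adjacent, then $u$ and the edge $ra_1$ violate $(\dagger)$, and $\{a_1,a_2,u,r,b_3\}$ is a kite. So $U$ is complete to $R$, and $S\cup R$ is a module. Thus $V(G)=S\cup R$, and $|R|\le1$ because $R$ is a module.
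\end{proof}

The graphs in the conclusion of Lemma~\ref{l-spider} form a tame class, and so do the induced subgraphs of the graphs $K_t\boxminus K_t$: apply Lemma~\ref{l-part} with the matching edges as parts.

\begin{theorem}\label{t-hammer}
The class of $(\chair,\hammer)$-free graphs is tame.
\end{theorem}
\begin{proof}
Let $G$ be prime. As $\hammer\ssi K_4\boxminus K_4$, Lemmas~\ref{l-ramsey} and~\ref{l-spider} allow us to assume that $3P_2\ssi G$. Take pairwise anticomplete connected sets $C_1,C_2,C_3$ of size at least $2$ with maximal union. Some vertex $x$ is mixed on $C_1$. By maximality and $(\dagger)$, it has exactly one neighbour in $C_2\cup C_3$. Hence $P_2+P_3\ssi G$.

Now take anticomplete connected sets $C,C'$ with $|C|\ge3$, $|C'|\ge2$ and maximal union. Any other vertex with a neighbour in one of them has a neighbour in both. By $(\dagger)$, the other vertices split into a set $X$ of vertices with exactly one neighbour in each of $C$ and $C'$, a set $Y$ complete to $C\cup C'$, and a set $Z$ anticomplete to $C\cup C'$.

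Let $x\in X$ have neighbours $a\in C$ and $a'\in C'$. By $(\dagger)$, $x$ is anticomplete to $Z$. It is complete to $Y$, as a non-neighbour $y\in Y$ would be mixed on $xa'$ and have two neighbours in $C-a$. So $C\cup C'\cup X$ is a module and equals $V(G)$; in particular $X\neq\varnothing$.

Starting from the edge $a'x$ and applying $(\dagger)$ repeatedly, we see that $C$ induces a path with end $a$. Likewise $C'$ induces a path. Applying $(\dagger)$ to $a$ and the next edge of $C$ not containing $a$ shows that $a$ has only one neighbour in $X$. Hence $|X|\le2$ and $\tw(G)\le3$.
\end{proof}

\begin{theorem}\label{t-kite}
The class of $(P_5,\kite)$-free graphs is tame.
\end{theorem}
\begin{proof}
Let $G$ be prime. If $G$ is $2P_2$-free, use Lemmas~\ref{l-ramsey} and~\ref{l-spider}. Otherwise take anticomplete connected sets $C,C'$ of size at least $2$ with maximal union. No vertex is mixed on both, as $G$ is $P_5$-free. So the other vertices split into four sets: $X$, mixed on $C$ and complete to $C'$; $X'$, mixed on $C'$ and complete to $C$; $Y$, complete to both; and $Z$, anticomplete to both. As $G$ is prime, $X$ and $X'$ are non-empty.

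Let $x\in X$ and $x'\in X'$. Let $b\in C$ be a non-neighbour of $x$, and let $a'b'$ be an edge of $C'$ with $x'\sim a'$ and $x'\not\sim b'$. Then $x\not\sim x'$, or $\{x,a',b',x',b\}$ is a kite. Each $y\in Y$ is adjacent to $x$, or $\{a',b',x,y,b\}$ is a kite. No $z\in Z$ is adjacent to $x$, or one of $bx'zxb'$ and $zxa'x'b$ is an induced $P_5$. By symmetry $C\cup C'\cup X\cup X'$ is a module, so $Y=Z=\varnothing$.

If $c,\tilde c\in C$ are non-adjacent and $x$ is adjacent to $c$ only, then $\tilde cx'cxb'$ is an induced $P_5$. If $x,\tilde x\in X$ are non-adjacent and $c\in C$ is adjacent to $x$ only, then $\tilde xb'xcx'$ is an induced $P_5$. So the anticomponents of $C$ and of $X$ are modules, and $C$ and $X$ are cliques. By symmetry, $C\cup X'$ and $C'\cup X$ are cliques.

If $x$ has two neighbours $c,\tilde c\in C$, then $\{c,\tilde c,x,x',b'\}$ is a kite. If $c$ has two neighbours $x,\tilde x\in X$, then $\{x,\tilde x,c,b',x'\}$ is a kite. So the edges between the two cliques form a matching, and $G\ssi K_t\boxminus K_t$ for some $t$.
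\end{proof}

\subsection{Forbidding $P_5$ and a Clique with One Extra Vertex}

We use the result of Brettell, Horsfield and Paulusma~\cite{BHP} that $(K_r,P_5)$-free graphs are tame for every $r$.

\begin{lemma}\label{l-k4p1}
The class of $(P_5,K_4+P_1)$-free graphs is tame.
\end{lemma}
\begin{proof}
Let $M_0$ be an induced matching with five edges, and let $R$ be the set of vertices with neighbours in at most one edge of $M_0$. Then $V(M_0)\subseteq R$. Moreover $G[R]$ is $K_4$-free, since any four vertices of $R$ have no neighbour in some edge of $M_0$.

We claim that if an induced matching $M$ covers a vertex $v\in R$, then all but at most $11$ of its edges lie in $R$. Every vertex belongs to or is mixed on at most one edge of $M$. So all but $11$ edges $f\in M$ avoid $v$ and $V(M_0)$ and have no vertex of $M_0$ mixed on them. The two ends of such an $f$ have the same neighbours in $V(M_0)$.

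Suppose that $f\not\subseteq R$. Its ends have neighbours in two edges of $M_0$ and are mixed on at most one, so $f$ is complete to an edge of $M_0$. The resulting $K_4$ is dominating, so $f$ is complete to all edges of $M_0$. One of these is anticomplete to $v$, which gives $K_4+P_1$. This proves the claim.

Delete $R$ and repeat until the remaining graph is $5P_2$-free. We obtain a partition into $K_4$-free sets and one $5P_2$-free set. Consider an induced matching whose edges all join different sets. Applying the claim to the first set that it meets shows that it has at most $11$ edges. Since $K_4+P_1$ is contained in both $K_5\boxminus5P_1$ and $K_5\boxminus K_5$, Lemmas~\ref{l-ramsey} and~\ref{l-part} finish the proof.
\end{proof}

\begin{theorem}\label{t-D}
The class of $(P_5,\overline{K_{1,4}+2P_1})$-free graphs is tame.
\end{theorem}
\begin{proof}
The second forbidden graph is the join of $K_2$ and $K_4+P_1$. So the common neighbourhood of two adjacent vertices is $(K_4+P_1)$-free. Equivalently, a vertex with two neighbours in a clique has at most three non-neighbours in it. Let $G$ be prime and put $t=30$.

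\smallskip\noindent\textbf{Case 1.} \emph{$G$ contains neither $K_t\boxminus K_t$ nor $K_t\boxminus tP_1$.}

We follow the approach of~\cite{BHP}. A connected $P_5$-free graph has a dominating clique or a dominating $P_3$~\cite{BT}. The vertices of a minimal dominating clique of size at least $2$ have private neighbours, so by Ramsey's theorem its size is bounded. Hence $G$ has a connected dominating set $\{d_1,\dots,d_p\}$ with $p\geq2$ bounded.

Put $X_i=N(d_i)\setminus\bigcup_{j<i}N(d_j)$. Two anticomplete edges between $X_i$ and $X_j$, where $i<j$, would form a $P_5$ with $d_i$. By Lemmas~\ref{l-ramsey} and~\ref{l-part}, it suffices to decompose the components of each $G[X_i]$. Applying the same step to them produces sets in the common neighbourhood of two adjacent vertices, and we use Lemma~\ref{l-k4p1}.

\smallskip
In the remaining cases there is a clique $A=\{a_1,\dots,a_t\}$ matched to a set $B=\{b_1,\dots,b_t\}$. Let $Q$ be the set of vertices with at least two neighbours in $A$, so $B\cap Q=\varnothing$. Any five vertices of $Q$ have two common neighbours in $A$, so $G[Q]$ is $(K_4+P_1)$-free. Moreover:
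\begin{quote}
$(*)$\quad the neighbours in $Q$ of a vertex $v\notin Q$ are pairwise non-adjacent.
\end{quote}
Indeed, two adjacent ones would form a clique with their common neighbours in $A$, and $v$ would have at least four non-neighbours in it. Below, an index is \emph{generic} if it avoids the few indices that are exceptional for the vertices under discussion.

\smallskip\noindent\textbf{Case 2.} \emph{$B$ is a clique.}

Define $Q'$ from $B$ in the same way. A vertex $q\in Q\cap Q'$ would be adjacent to $a_i$ and $b_i$ for generic $i$, contrary to $(*)$. If $z\notin Q\cup Q'$ has a neighbour $q\in Q$, then $zqa_ib_ib_j$ is an induced $P_5$ for generic $i\ne j$. By symmetry and connectivity, $(Q,Q')$ is a partition of $V(G)$.

If $q,\tilde q\in Q$ are non-adjacent and $q'\in Q'$ is adjacent to $q$ only, then $\tilde qa_iqq'b_j$ is an induced $P_5$ for generic $i\neq j$. So the anticomponents of $Q$ are modules, and $Q$ is a clique. So is $Q'$. By $(*)$ the edges between them form a matching, and we are done.

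\smallskip\noindent\textbf{Case 3.} \emph{$B$ is independent.}

A vertex $u\notin Q$ has at most one neighbour in $B$. Indeed, if $u\sim b_i,b_j$, then we may assume that $u\not\sim a_j$, and $b_iub_ja_ja_l$ is an induced $P_5$ for generic $l$.

Next, $I=V(G)\setminus Q$ is independent. Otherwise, as $G$ is prime, some $q\in Q$ is mixed on an edge $uv$ of $G[I]$, say with $q\sim u$. By $(*)$, $b_ia_iquv$ is then an induced $P_5$ for generic $i$.

Write $N_I(q)=N(q)\cap I$. If $q,q'\in Q$ are non-adjacent, then $N_I(q)$ and $N_I(q')$ are nested; otherwise we get an induced path $uqa_iq'u'$. If they are adjacent, these sets are disjoint by $(*)$. So the maximal sets $W$ of the form $N_I(q)$ partition $I$. Partition $V(G)$ into the sets
\[Z_W=W\cup\{q\in Q:\varnothing\ne N_I(q)\subseteq W\}\qquad\text{and}\qquad Q_0=\{q\in Q:N_I(q)=\varnothing\}.\]
A vertex $z\in Q$ with $N_I(z)=W$ has no neighbour in $Z_W\cap Q$. Together with $(*)$, this shows that $Z_W$ is $K_4$-free. The set $Q_0$ is covered by Lemma~\ref{l-k4p1}.

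Every edge between different sets lies in $Q$ and has an end outside $Q_0$. Suppose that two such edges $qr$ and $q'r'$ are anticomplete, with $q,q'\notin Q_0$. Then $q$ and $q'$ have a common neighbour $u\in I$, and $rquq'r'$ is an induced $P_5$ by $(*)$. As $G[Q]$ is $(K_4+P_1)$-free, Lemmas~\ref{l-ramsey} and~\ref{l-part} apply.
\end{proof}

\subsection{Forbidding the Triangle and $S_{2,2,2}$}

\begin{theorem}\label{t-s222}
The class of $(K_3,S_{2,2,2})$-free graphs is tame.
\end{theorem}
\begin{proof}
Let $G$ be connected, with distance layers $L_0,L_1,\dots$ from some vertex. Order the vertices layer by layer and take the corresponding caterpillar decomposition. The \emph{level} of an edge is the least index of a layer that it meets. Each cut has edges of at most two levels. By Lemma~\ref{l-ramsey}, it suffices to bound the size of an induced matching $M$ whose edges have the same level $i$.

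Suppose that $M$ is large. For each edge of $M$ choose an end $x_j\in L_i$ and a neighbour $p_j\in L_{i-1}$ of $x_j$. No vertex has neighbours in three edges of an induced matching, as this gives $K_3$ or $S_{2,2,2}$. So by Ramsey's theorem many of the edges $p_jx_j$ form an induced matching. Repeating the step gives three pairwise anticomplete paths $g_jp_jx_j$ with $g_j\in L_{i-2}$. In particular $i\ge3$.

These paths and $L_0\cup\dots\cup L_{i-3}$ induce a connected graph in which each $x_j$ has degree~$1$ and each $p_j$ has degree~$2$. A minimal connected induced subgraph containing three given vertices of degree~$1$ is a subdivided claw or the line graph of one. Here it is triangle-free and its legs have length at least $2$. So it contains $S_{2,2,2}$, a contradiction.
\end{proof}

\subsection{Forbidding $K_5$ and $2P_3$}

\begin{theorem}\label{t-2p3}
The class of $(K_5,2P_3)$-free graphs is tame.
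\end{theorem}

These graphs can be properly coloured in polynomial time with a constant number $\gamma$ of colours. Indeed, the neighbourhoods of the vertices of an induced $P_3$ have smaller clique number, and the remaining graph is a disjoint union of cliques.

Let $\Sigma$ be the first-order theory of possibly infinite $(K_5,2P_3)$-free graphs with a proper $\gamma$-colouring, given by unary predicates. A formula $\varphi(x,y)$ is \emph{small} if there is a $k$ such that no model of $\Sigma$ has an induced matching of $k$ edges satisfying $\varphi$. Small formulas are closed under disjunction and under exchanging $x$ and $y$. An edge of a model is \emph{essential} if it satisfies no small formula.

\begin{proposition}\label{p-ess}
There is an $\ell$ such that in no model of $\Sigma$ do the essential edges contain $S_{\ell,\ell,\ell}$ as a subgraph.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{t-2p3}]
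By Proposition~\ref{p-ess} and compactness, there is a single symmetric small formula $\varphi$ such that, in every model, the edges not satisfying $\varphi$ contain no subgraph $S_{\ell,\ell,\ell}$. They then have no $S_{\ell,\ell,\ell}$ minor, so they form a graph $\Gamma$ of bounded treewidth~\cite{RS}. In a finite coloured graph, $\Gamma$ can be computed in polynomial time. By Lemma~\ref{l-ramsey}, semi-induced matchings avoiding $\Gamma$ have bounded size. Apply Lemma~\ref{l-tw}(i).
\end{proof}

The rest of this subsection proves Proposition~\ref{p-ess}. We may work in a sufficiently saturated and homogeneous model $G$; see~\cite{TZ} for these notions and for indiscernibles.

\paragraph{Families.}
A \emph{family} for a finite tuple $\bar z$ of vertices is an indiscernible sequence $(\bar z_i)_{i\in\mathbb Q}$ with $\bar z_0=\bar z$. Thus all $\bar z_i$ satisfy the same formulas, and so do all pairs $(\bar z_i,\bar z_j)$ with $i<j$. For entries $y,z$ of the tuple and $s\in\{+,-\}$, we say that $y$ \emph{sees side $s$ of $z$} if $y_i\sim z_j$ whenever $j-i$ has sign $s$. Let $\sigma(y,z)$ be the set of these sides, so $\sigma(z,y)=-\sigma(y,z)$. We say that $y$ is \emph{full} to $z$ if it sees both sides, and \emph{complete} to $z$ if in addition $y\sim z$.

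The family runs \emph{along} an edge $yz$ if $\sigma(y,z)=\varnothing$. The edges $y_iz_i$ then form an induced matching, so $yz$ is essential. Conversely, by Ramsey's theorem and compactness, every tuple containing the ends of an essential edge has a family along that edge.

We use $2P_3$-freeness in the following form.
\begin{quote}
\emph{Star rule.} Let $S\subseteq N(p)\setminus N[q]$ and $S'\subseteq N(q)\setminus N[p]$ be anticomplete independent sets, each of size at least $2$. Then $p\sim q$.
\end{quote}
For vertices $y,y'$ of the same colour, write $y'>_zy$ if $y'$ has at least two neighbours of the colour of $z$ that are not adjacent to $y$. This relation is first-order, and it is asymmetric by the star rule.

\begin{lemma}\label{l-basic}
Let $vw$ be essential.
\begin{enumerate}[(i)]
\item If $v'\ne v$ is a neighbour of $w$ with the colour of $v$, then $v'>_wv$. Consequently, every vertex is incident with fewer than $\gamma$ essential edges.
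\item In a family in which the $v_i$ are distinct, $w$ is not full to $v$. In particular, the $w_i$ are distinct.
\item In any family, if $\sigma(x,y)=\{+\}$ and $\sigma(x,z)=\{-\}$, then $y$ is full to $z$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) In a family along $vw$, the vertex $v'$ sees a side of $w$, as otherwise the paths $v_iw_iv'_i$ are pairwise anticomplete. So $v'>_wv$. By asymmetry, $v'w$ is not essential.

(ii) Otherwise (i) gives both $v_0>_wv_1$ and $v_1>_wv_0$.

(iii) For $0<i<1$, the vertex $y_i$ is adjacent to $x_0$ and not to $x_1$, while the reverse holds for $z_i$. Apply the star rule to $x_0$ and $x_1$ with two disjoint subintervals of $(0,1)$, in either order.
\end{proof}

From now on we fix a tuple whose essential edges form a connected graph, and we consider only families for this tuple that run along one of these edges. By (ii) and indiscernibility, all vertices of such a family are distinct. By (ii) and (iii):
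\begin{quote}
$(\ddagger)$\quad if $yz$ is essential and $x$ sees a side of $y$ and a side of $z$, then it sees a common side.
\end{quote}

A \emph{junction} is a path $uvw$ of two essential edges. It is \emph{good} unless $uvw$ is a triangle and some family runs along all three of its edges. In particular, it is good if $uw$ is not an essential edge. A path of essential edges is \emph{good} if all its junctions are. A family is \emph{loose} for a good junction $uvw$ if it runs along $uv$ and $vw$ and $u$ is not complete to $w$ in it. The junction is \emph{loose} if it has such a family.

\begin{lemma}\label{l-junction}
Let $uvw$ be a good junction and let $\F$ be a family along $uv$.
\begin{enumerate}[(i)]
\item $\sigma(w,u)$ is non-empty and contains $\sigma(w,v)$.
\item If $\F$ does not run along $vw$ and $w$ is not complete to $u$ in $\F$, then every family along $vw$ runs along $uv$.
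\item If $uvw$ is not loose, then $u\sim w$.
\end{enumerate}
\end{lemma}
\begin{proof}
In a family along one edge of the junction, the third vertex sees a side of one of its ends. Otherwise the triples $\{u_i,v_i,w_i\}$ are pairwise anticomplete, contradicting goodness or $2P_3$-freeness. So for (i) and (ii) we may assume that $\sigma(w,v)=\{-\}$, that is, $w_j\sim v_i$ exactly when $i\le j$. Let $\F'$ be any family along $vw$, indexed by superscripts.

Suppose that $\F'$ does not run along $uv$. Then $u_0$ is adjacent to an infinite set $S$ of vertices $v^k$ with $k\neq0$, and $w_0$ is anticomplete to $S$. For $j<0$ we have $w_0>_vw_j$ by Lemma~\ref{l-basic}(i), so $w_j$ has at most one neighbour in $S$. For each $j\le0$, the star rule with $S$ (minus at most one vertex) and $\{v_i:i<j\}$ gives $u_0\sim w_j$. Thus $u\sim w$ and $+\in\sigma(w,u)$. By Lemma~\ref{l-basic}(iii), $\sigma(w,u)\ne\{+\}$. So $w$ is complete to $u$, which proves (ii), and (i) in this case.

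Suppose that $\F'$ runs along $uv$. Then $u_0$ is adjacent to an infinite set $S$ of vertices $w^k$ with $k\ne0$, and $v_0$ is anticomplete to $S$. For $i>0$ we have $v_0>_wv_i$, so $v_i$ has at most one neighbour in $S$. The star rule with $\{v_{1/3},v_{2/3}\}$ and a subset of $S$ gives $u_0\sim w_1$. This proves (i).

For (iii), if $u\not\sim w$, then by (ii) either $\F$ or $\F'$ is loose.
\end{proof}

\begin{lemma}\label{l-four}
Let $xuvw$ be a good path. In every family along $uv$, $x$ is full to $w$. If neither junction of the path is loose, then $x\sim w$.
\end{lemma}
\begin{proof}
Let $\F$ be a family along $uv$. If
\begin{equation}\label{e-cross}
\sigma(x,v)\not\subseteq\sigma(w,v)\quad\text{and}\quad\sigma(w,u)\not\subseteq\sigma(x,u),
\end{equation}
then the star rule, with vertices $v_k$ and $u_l$ of distinct large indices in absolute value, shows that $x$ is complete to $w$.

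Suppose that neither junction is loose. If some family runs along $uv$ and $vw$, then in it $\sigma(w,v)=\varnothing$ and $w$ is full to $u$. So \eqref{e-cross} holds for this family, by Lemmas~\ref{l-basic}(ii) and~\ref{l-junction}(i). The same is true if some family runs along $xu$ and $uv$. Otherwise, by Lemma~\ref{l-junction}(ii), $w$ is full to $u$ and $x$ is full to $v$ in $\F$, and \eqref{e-cross} holds again. This proves the second statement.

For the first, suppose that $x$ is not full to $w$ in $\F$. Then \eqref{e-cross} fails, and by symmetry we may assume that $\sigma(x,v)=\sigma(w,v)=\{-\}$. If $\sigma(x,w)$ is a singleton, then Lemma~\ref{l-basic}(iii) makes $x$ or $w$ full to $v$. So $\sigma(x,w)=\varnothing$. The star rule for $x_1$ and $w_0$, with the set $\{v_i:0<i<1\}$, now gives $\sigma(w,u)\subseteq\sigma(x,u)$. By Lemma~\ref{l-junction}(i), all four sets in \eqref{e-cross} equal $\{-\}$.

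In particular, the first statement holds for all families along both $uv$ and $vw$. By Lemma~\ref{l-junction}(ii) such a family exists; index it by superscripts. Then $x_0\sim w^k$ for all $k\ne0$. By asymmetry there are infinitely many $j\neq0$ for which $x_0>_wx_j$ fails. Take two such vertices $x_j$. Each is adjacent to all but at most one of the $w^k$ with $k\neq0$, and neither is adjacent to $w^0=w_0$. Hence $w^k>_xw^0$ for some $k<0$ and for some $k>0$. This contradicts indiscernibility and asymmetry.
\end{proof}

\begin{lemma}\label{l-five}
Let $p'pqrr'$ be a good path and let $\F$ be loose for $pqr$. Then either $p'$ is full to $r'$, or $\F$ is \emph{twisted} on this path, meaning that $q$ is complete to $p'$ and $r'$, and for some sign $s$,
\[\sigma(p',p)=\{s\},\qquad \sigma(r',r)=\sigma(p',r')=\{-s\}.\]
\end{lemma}
\begin{proof}
By Lemma~\ref{l-four}, $p'$ is full to $r$ and $r'$ is full to $p$. Choose $i,j$ with $p_i\not\sim r_j$, and signs $\alpha\notin\sigma(p,p')$ and $\beta\notin\sigma(r,r')$. Apply the star rule to $p_i$ and $r_j$, with vertices $p'_k$ far out on side $\alpha$ and vertices $r'_l$ far out on side $\beta$. Some $p'_k$ is adjacent to some $r'_l$. If we can take $\alpha=\beta$, then we can prescribe the order of $k$ and $l$, so $p'$ is full to $r'$.

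Otherwise we may assume that $\sigma(p',p)=\{+\}$ and $\sigma(r',r)=\{-\}$, and we get $-\in\sigma(p',r')$. Suppose that $\sigma(p',r')=\{-\}$. By Lemma~\ref{l-junction}(i), $+\in\sigma(p',q)$ and $-\in\sigma(r',q)$.

If $+\notin\sigma(r',q)$, then $p'_0$ and $r'_1$ violate the star rule with $\{q_i:i>1\}$ and $\{p_i:i<0\}$. So $r'$ is full to $q$, and by symmetry so is $p'$. If $q\not\sim r'$, then $q_0$ and $r'_0$ violate the star rule with $\{p'_i:-1<i<0\}$ and $\{p_i:i<-1\}$. So $q\sim r'$, and by symmetry $q\sim p'$.
\end{proof}

In the next lemma, all named vertices are distinct.

\begin{lemma}\label{l-k5}
Let $qpp'p''$ be a good path, and let $pqr$ and $pqz$ be good junctions with $r\sim z$.
\begin{enumerate}[(i)]
\item One of $pqr$ and $pqz$ is loose.
\item If $rz$ is essential, $pqr$ is loose and $qrr'$ is a good junction, then $z\not\sim r'$.
\item If $rz$ is essential, then there is no $r'$ such that $rr'$ and $zr'$ are essential edges and $qr'$ is not.
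\end{enumerate}
\end{lemma}
\begin{proof}
(i) Suppose not. Then $\{q,p,r,z\}$ is a clique. If $qpp'$ is not loose, then $p'$ extends it to a $K_5$, by Lemmas~\ref{l-junction}(iii) and~\ref{l-four}. So take a family that is loose for $qpp'$. In it $p''$ is full to $q$ and sees a side of $p$. Apply Lemma~\ref{l-five} to $yqpp'p''$ for $y\in\{r,z\}$. Either $p''$ is full to $y$, or it is full to $p$ and sees the side of $y$ opposite to $\sigma(p'',p')$. In all cases $p''$ sees a common side of $q,p,r,z$, which gives a $K_5$.

(ii) Suppose that $z\sim r'$, and take a family that is loose for $pqr$. By Lemma~\ref{l-four}, $p'$ is full to $r$ and $z$, and $p$ is full to $r'$. By $(\ddagger)$, $p$ sees a common side of $r$ and $z$. Apply Lemma~\ref{l-five} to $p'pqrr'$. For a suitable $i\ne0$, either $\{p_0,p'_0,r_i,z_i,r'_i\}$ or, in the twisted case, $\{p'_0,q_i,r_i,z_i,r'_i\}$ is a $K_5$.

(iii) This follows from (i) and (ii), by the symmetry between $r$ and $z$.
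\end{proof}

\begin{proof}[Proof of Proposition~\ref{p-ess}]
Let $T$ be the graph of essential edges, and suppose that it contains $S_{\ell,\ell,\ell}$ with $\ell$ large. As $T$ has maximum degree less than $\gamma$, we can shortcut the legs to obtain three induced paths of $T$,
\[abb'b''\dots,\qquad acc'c''\dots,\qquad add'd''\dots,\]
each of length at least $\gamma+5$, that share only $a$. Their vertices form our tuple.

We first show that $bc\in E(T)$ implies $bc'\notin E(T)$. Otherwise, follow the second path from $a$ as long as its vertices are adjacent to $b$ in $T$. Let $r',r,q$ be the last three such vertices, in this order, and let $p,p',p''$ be the next three vertices of the path. This contradicts Lemma~\ref{l-k5}(iii) with $z=b$. The same holds for any other two of the paths.

If $bc,bd\in E(T)$ and $cd\notin E(T)$, we contradict Lemma~\ref{l-k5}(iii) with $(q,r,z,r')=(c,a,b,d)$. If $bc,bd,cd\in E(T)$, then in a family along $cc'$ the vertex $c''$ is full to $a,b,d$ and sees a side of $c$, which gives a $K_5$. So we may assume that $bd,cd\notin E(T)$.

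\smallskip\noindent\textbf{Case 1.} \emph{$bac$ is good.}

Now all three junctions at $a$ are good, so the three paths play symmetric roles. By Lemmas~\ref{l-junction}(iii) and~\ref{l-k5}(i), some family $\F$ is loose for one of these junctions, say for $bac$. If $\F$ is loose and twisted for one of them, we choose $bac$ to be such a junction. By Lemma~\ref{l-four}, $b'$ is full to $c$ and $d$, and $c'$ is full to $b$ and $d$. If $\F$ runs along $ad$, then $d'$ is full to $b$ and $c$.

Suppose that $\F$ is not twisted. Choose $i\ne j$ with $b_i\sim c_j$. Then $\{b_i,b'_i,c_j,c'_j\}$ is a clique. If $d$ sees a common side of $b$ and $c$, then some $d_l$ extends it to a $K_5$. Otherwise, by Lemma~\ref{l-junction}(i), $\F$ runs along $ad$ and is loose for $dab$ and $dac$. It is twisted for neither, so $d'_l$ extends the clique for any $l\notin\{i,j\}$.

Suppose that $\F$ is twisted, say $\sigma(b',b)=\{+\}$ and $\sigma(c',c)=\sigma(b',c')=\{-\}$. Then
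\[Q=\{a_0,b_0,b'_{-1},c'_{-2}\}\qquad\text{and}\qquad Q'=\{a_0,c_0,c'_1,b'_2\}\]
are cliques. If $d$ sees a side of $a$, then it sees that side of $b$, and $d_3$ or $d_{-3}$ extends $Q$. So $\F$ runs along $ad$. If $d\sim b$ or $d\sim c$, then $d_0$ extends $Q$ or $Q'$. So $\F$ is loose for $dab$ and $dac$. It is not twisted for both, since $\sigma(b',b)\neq\sigma(c',c)$. If it is twisted for neither, then $d'$ is full to $b,b',c'$ and sees a side of $a$. If it is twisted for one, then $d'$ is full to $a$, $b$ and one of $b',c'$, and sees a side of the other. In both cases $d'_3$ or $d'_{-3}$ extends $Q$ to a $K_5$.

\smallskip\noindent\textbf{Case 2.} \emph{Some family $\F$ runs along $ab$, $bc$ and $ca$.}

Rename $d,d',\dots$ as $a',a'',\dots$. All junctions of the triangle $abc$ with its three pendant paths are good, except those inside the triangle. By Lemma~\ref{l-k5}(i) and symmetry, $a'ab$ is loose. By Lemma~\ref{l-k5}(ii), $b'\not\sim c$. Hence $b'bc$ is loose, and continuing around the triangle gives $c'\not\sim a$ and $a'\not\sim b$. The situation is now cyclically symmetric.

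In $\F$, the vertices $a',b',c'$ are pairwise full, by Lemma~\ref{l-four}. By $(\ddagger)$, each of them sees a common side of the two triangle vertices to which it is not attached. If it sees a side of the third, then it sees that side of all three. If this happens for two of $a',b',c'$, we have a $K_5$. So $\F$ runs along at least two of $aa'$, $bb'$, $cc'$.

Suppose that $\F$ does not run along $cc'$, and choose $l\ne0$ with $c'_l$ adjacent to $a_0,b_0,c_0$. The family runs along $bb'$, so it is loose for $b'bc$, and $b''$ is full to $a$ and $c$. Apply Lemma~\ref{l-five} to $b''b'bcc'$. For a suitable $j\notin\{0,l\}$, either $\{a_0,c_0,c'_l,b'_j,b''_j\}$ or, in the twisted case, $\{a_0,b_0,c_0,c'_l,b''_j\}$ is a $K_5$.

So $\F$ runs along $aa'$, $bb'$ and $cc'$. Two of the three common sides above coincide, so by cyclic symmetry we may assume that $a'$ and $b'$ see a common side of $c$. The family is not twisted on $b''b'bcc'$, so $b''$ is full to $c'$ as well as to $c$.

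Finally, $a'$ sees a side of $b''$. Otherwise $a'_0$ and $b_0$ violate the star rule: take two vertices $b''_j$ with $j\neq0$ adjacent to $b_0$, and two vertices $b'_i$ far out on a side that $b''$ does not see. So we can choose distinct non-zero $j,l$ such that $b'_j$ and $a'_l$ are adjacent to $c_0$ and $a'_l\sim b''_j$. Then $\{c_0,c'_0,b'_j,b''_j,a'_l\}$ is a $K_5$.
\end{proof}

\section{New Unbounded Cases}\label{s-unbounded}

\subsection{Partitioning an Expander into Cells}

There are $\varepsilon>0$ and cubic graphs with arbitrarily many vertices $n$ and treewidth at least $\varepsilon n$, namely expanders~\cite{GM}. Replace every edge of such a graph by a path of length $6$. The resulting graph $\Gamma$ has $9n$ edges, girth at least $18$ and treewidth at least $\varepsilon n$. It has a bipartition $(A,B)$ in which all vertices of $A$ have degree~$2$.

We divide $E(\Gamma)$ into \emph{pieces} in one of two ways: into single edges, or into the stars centred at the vertices of $B$. Given a partition of the pieces into groups, we call the vertex set of a group a \emph{cell}. Let $\Gamma^+$ be obtained by making every cell a clique.

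\begin{lemma}\label{l-cells}
For every $k$ and either choice of pieces, there are such a graph $\Gamma$ and a partition into at most $\tw(\Gamma)/(6k)$ groups with the following properties. The pieces in a group are disjoint, two cells share at most one vertex, and every cycle of $\Gamma^+$ of length at most $7$ lies in a cell.
\end{lemma}
\begin{proof}
Fix $m$. Start with each piece as its own group; the three properties hold by the girth of $\Gamma$. As long as possible, merge $m$ unmerged pieces that are pairwise at distance more than $7$ in the current graph $\Gamma^+$.

An old cell meets at most one of these pieces, so it meets the new cell $Z$ in at most one vertex. Consider a cycle of length at most $7$ that uses a new edge and leaves $Z$. It contains a path of length at least $2$ with distinct ends in $Z$ and interior outside $Z$. By the distance condition its ends lie in the same piece. This gives an old short cycle that lies in no old cell, a contradiction. So the properties are preserved.

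As $\Gamma^+$ has maximum degree at most $12m$, the process stops with at most $C(m)$ unmerged pieces, where $C(m)$ does not depend on $n$. There are then at most $9n/m+C(m)$ groups. Take $m$ large, and then $n$.
\end{proof}

\begin{theorem}\label{t-cells}
The following classes have unbounded mim-width:
\begin{enumerate}[(i)]
\item $(P_5,K_5+P_1)$-free graphs;
\item $(2P_2,K_{1,3}+2P_1,\chair+P_1,\HH)$-free graphs;
\item $(2P_2,\overline{\HH})$-free graphs;
\item $(2P_2+P_3)$-free bipartite graphs;
\item $(P_5,P_1+P_4,2P_1+P_3,P_2+P_3)$-free graphs, which even have unbounded sim-width.
\end{enumerate}
\end{theorem}
\begin{proof}
Apply Lemma~\ref{l-cells}, with stars for (i)--(iii) and with single edges for (iv) and (v). With stars, each vertex of $B$ lies in one cell and each vertex of $A$ in two.

Obtain $G$ from $\Gamma$ by joining every two vertices that lie in no common cell; in (iv), do so only for pairs in $A\times B$. In (ii), also join any two vertices of $A$ in a common cell. In (iii), also join any two vertices of $A$ in different pieces of a common cell. No edge between $A$ and $B$ is added inside a cell. So $G$ has mim-width at least $k$ by Lemma~\ref{l-tw}(ii), and in (v) it has sim-width at least $k$.

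Except in (iv), $\overline G$ is a subgraph of $\Gamma^+$. Any two edges of a $2$-connected graph lie on a common cycle. Hence, if $H$ has at most seven vertices and $\overline H$ is $2$-connected, then every induced copy of $H$ in $G$ lies in a cell. This applies to all graphs listed in (i)--(iii) and (v) other than $K_5+P_1$ and $\overline{\HH}$.

(i) Each cell induces a forest of stars, so $G$ is $P_5$-free. The non-neighbours of a vertex lie in at most two cells, so they contain no $K_5$.

(ii) Each cell induces a split graph in which every clique vertex has one neighbour in the independent set. Such a graph is $(2P_2,K_{1,3})$-free, and the last three forbidden graphs contain $K_{1,3}$.

(iii) Inside a cell, every edge has an end in $A$, and non-adjacent vertices of $A$ have the same neighbours. So $G$ is $2P_2$-free. Suppose that $\overline G$ contains an induced $\HH$ with centres $u$ and $v$. In $\overline G$, the neighbourhood of a vertex of $A$ is a union of two cliques, one for each of its cells. So $u,v\in B$, and the whole copy lies in one cell. The two leaves attached to $u$ are adjacent to $v$ in $G$. They therefore lie in the piece of $v$ and are adjacent in $\overline G$, a contradiction.

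(iv) For every bipartition of $2P_2+P_3$, the bipartite complement consists of a $6$-cycle and a vertex with two neighbours on it, so it is $2$-connected. An induced copy in $G$ would thus lie in a cell, but cells induce matchings.

(v) Again cells induce matchings, and every listed graph contains $P_3$.
\end{proof}

\subsection{Two Constructions from Walls}

Let $\Theta$ consist of two vertices joined by three internally disjoint paths of length at least $2$. An elementary wall is bipartite and subcubic, so it has a proper $3$-edge-colouring. Identify its two sides with the two branch vertices of $\Theta$, and replace each edge of colour $i$ by a copy of the $i$th path.

We obtain a graph $\Gamma$ of arbitrarily large treewidth, partitioned into independent sets $V_x$ for $x\in V(\Theta)$. The edges between $V_x$ and $V_y$ form a matching if $xy\in E(\Theta)$, and there are no other edges. By Lemma~\ref{l-tw}(ii), the mim-width is unbounded however we add edges between sets $V_x$ and $V_y$ with $x\neq y$ and $xy\notin E(\Theta)$. To \emph{join} $x$ and $y$ means to add all these edges.

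\begin{theorem}\label{t-k6}
The class of $(K_6,P_2+P_3)$-free graphs has unbounded mim-width.
\end{theorem}
\begin{proof}
Let $\Theta$ have vertex set $\mathbb Z_{14}\cup\{p\}$ and edges $\{i,i+3\}$, $p0$ and $p7$. Let $J\supseteq\Theta$ have as edges $p0$, $p7$ and all pairs at cyclic distance at most $3$. Join all pairs that are non-adjacent in $J$.

A clique has at most one vertex in each $V_x$, and its indices in $\mathbb Z_{14}$ are pairwise at distance at least $3$. There are at most four such indices, so the graph is $K_6$-free.

Consider an edge between $V_x$ and $V_y$. Every vertex anticomplete to it has its index in $N_J[x]\cap N_J[y]$. Here $x$ and $y$ are at cyclic distance at least $3$, or one of them is $p$. So the intersection is a set of at most four consecutive residues, or a subset of $\{p,0\}$ or $\{p,7\}$. It contains no joined pair and no two-edge path of $\Theta$. Hence the corresponding sets induce a graph of maximum degree at most $1$.
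\end{proof}

\begin{theorem}\label{t-k4}
The class of $(K_4,2P_1+P_2+P_3)$-free graphs has unbounded mim-width.
\end{theorem}
\begin{proof}
Let $\Theta$ be the cycle $0,1,\dots,7$ together with a vertex $p$ adjacent to $0$ and $4$. Join the pairs
\[04,\quad 02,\,06,\,24,\,46,\quad 13,\,35,\,57,\,17,\quad 16,\,36,\,25,\,27,\quad p1,\,p3,\,p5,\,p7.\]
Put $O=V_1\cup V_3\cup V_5\cup V_7$ and $W=V_0\cup V_4$. Now delete every edge of $O$ whose ends have a common neighbour in $W$. Each $x\in O$ has one neighbour in $W$, and it loses at most one edge, whose other end we call $\bar x$. The deleted edges are of types $17$ and $35$. The rules are invariant under $i\mapsto-i$ and $i\mapsto4-i$ modulo $8$.

The graphs $G[O]$ and $G[W]$ are bipartite, and no triangle of $G[O\cup W]$ meets both sets. So $G[O\cup W]$ is triangle-free. The remaining set $V_p\cup V_2\cup V_6$ is independent, so $G$ is $K_4$-free.

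It remains to show that the vertices anticomplete to an edge $xy$ induce a $(2P_1+P_3)$-free graph. Up to symmetry there are nine types of edge. For each, this graph is an induced subgraph of the graph shown below, where $\bar x$ and $\bar y$ are omitted if they do not exist.
\begin{center}
\begin{tabular}{lll}
type of $xy$ & vertices & structure\\\hline
$p0$ & $V_p\cup V_0$ & maximum degree $1$\\
$01$ & $V_0\cup V_1\cup V_5$ & maximum degree $1$\\
$12$ & $V_1\cup V_2$ & maximum degree $1$\\
$02$ & $V_p\cup V_1\cup V_3$ & complete multipartite\\
$p1$ & $V_2\cup W$ & complete multipartite\\
$16$ & $V_2\cup V_5\cup\{\bar x\}$ & complete multipartite\\
$04$ & $V_p\cup O$ & $V_p$ is complete to $O$\\
$17$ & $W'\cup\{\bar x,\bar y\}$ & complete bipartite graph $+\,P_2$\\
$13$ & $V_2\cup W'\cup\{\bar x,\bar y\}$ & $V_2$ is complete to a graph as for $17$
\end{tabular}
\end{center}
Here $W'$ is $W$ without the neighbours of $x$ and $y$, which are also the only neighbours of $\bar x$ and $\bar y$ in $W$. The graph $G[O]$ is complete bipartite minus a matching, so it is $(2P_1+P_3)$-free. So is a complete bipartite graph plus $P_2$. As the complement of $2P_1+P_3$ is connected, making an independent set complete to such a graph preserves the property. Hence every graph in the table is $(2P_1+P_3)$-free.
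\end{proof}

\section{State of the Art}\label{s-soa}

Let $\mathcal S$ be the class of graphs whose components are paths or subdivided claws. We need the following known results.

\begin{theorem}[\cite{BHMPP,BHP,MY}]\label{t-known}
The class of $(H_1,H_2)$-free graphs is tame if $H_1\ssi P_4$, or if $(H_1,H_2)$ is one of $(K_r,sP_1+P_5)$, $(K_r,tP_2)$, $(2P_2,sP_1+P_4)$, $(P_5,\gem)$, $(P_6,\paw)$ and $(S_{1,1,3},\paw)$. It has unbounded mim-width in each of the following cases:
\begin{enumerate}[(a)]
\item $H_1,H_2\notin\mathcal S$;
\item $H_1\si3P_1$ and $H_2$ is not co-bipartite;
\item $H_1\si2P_2$, and $H_2$ is not split or contains $K_{1,4}$ or $\overline{3P_1+P_2}$;
\item $H_1\si K_{1,3}$, and $H_2$ has a cycle of length at least $4$ or a component with two triangles;
\item $(H_1,H_2)$ is one of $(K_3,P_8)$, $(K_3,S_{1,1,5})$, $(K_4,P_6)$, $(K_4,P_2+P_4)$, $(\mathsf{diamond},P_6)$ and $(K_5,P_1+P_2+P_3)$.
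\end{enumerate}
\end{theorem}

\subsection{Three Classification Theorems}

In each of the next three theorems, the bounded cases are also quickly computable. Their proofs cover the pairs $(2P_2,\HH)$, $(P_5,\overline{\HH})$ and $(P_5,\overline{2P_1+P_3})$, which appear to be missing from the lists of open cases in the arXiv version of~\cite{BHMPP}.

\begin{theorem}\label{t-forest}
Let $H_1$ and $H_2$ be forests. The class of $(H_1,H_2)$-free graphs has bounded mim-width if and only if, up to exchanging $H_1$ and $H_2$,
\begin{enumerate}[(i)]
\item $H_1\ssi P_4$, or
\item $H_1=2P_2$ and $H_2\ssi K_{1,3}+P_1$, $\chair$ or $sP_1+P_4$ for some $s$.
\end{enumerate}
\end{theorem}
\begin{proof}
These classes are tame by Theorems~\ref{t-claw}, \ref{t-hammer} and~\ref{t-known}, as $2P_2\ssi\hammer$. Conversely, suppose that the mim-width is bounded and (i) fails. Each forest contains $3P_1$ or $2P_2$. By (b) and (c), we may assume that $H_1=2P_2$ and that $H_2$ is $(2P_2,K_{1,4})$-free. So $H_2\ssi sP_1+P_4$, or its only non-trivial component is $K_{1,3}$, $\chair$ or $\HH$. Theorem~\ref{t-cells}(ii) excludes all possibilities not listed in (ii).
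\end{proof}

\begin{theorem}\label{t-complete}
Let $r\ge4$ and let $H$ be a graph. If $r=4$, assume that $H\notin\{P_1+P_2+P_3,\,P_1+2P_3\}$. The class of $(K_r,H)$-free graphs has bounded mim-width if and only if
\begin{enumerate}[(i)]
\item $H\ssi sP_1+P_5$ or $H\ssi tP_2$ for some $s$ or $t$, or
\item $r\le5$ and $H\in\{P_2+P_3,\,2P_3\}$.
\end{enumerate}
\end{theorem}
\begin{proof}
These classes are tame by Theorems~\ref{t-2p3} and~\ref{t-known}. Conversely, suppose that the mim-width is bounded. By (a), (d) and (e), $H$ is a $(P_6,P_2+P_4)$-free linear forest. If (i) fails, then $H=sP_1+tP_2+uP_3$ with $u\ge1$ and $t+u\ge2$. Theorem~\ref{t-k6} gives $r\le5$, Theorem~\ref{t-cells}(iv) gives $t+u=2$, and Theorem~\ref{t-k4} gives $s\le1$. The case $s=1$ is excluded by (e) if $r=5$, and by assumption if $r=4$.
\end{proof}

Let $\mathcal T=\{P_7,\,S_{1,1,4},\,S_{1,2,3},\,S_{1,2,4},\,S_{1,3,3}\}$.

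\begin{theorem}\label{t-conn}
Let $H_1$ and $H_2$ be connected graphs, other than a pair formed by $K_3$ or $\paw$ and a tree in $\mathcal T$. The class of $(H_1,H_2)$-free graphs has bounded mim-width if and only if, up to exchanging $H_1$ and $H_2$,
\begin{enumerate}[(i)]
\item $H_1\ssi P_4$,
\item $H_1=P_5$ and $H_2\ssi\gem$, $\kite$, $\overline{K_{1,4}+2P_1}$ or $K_r$ for some $r$,
\item $H_1\ssi\chair$ and $H_2\ssi\hammer$, or
\item $H_1\ssi P_6$, $S_{1,1,3}$ or $S_{2,2,2}$, and $H_2\ssi\paw$.
\end{enumerate}
\end{theorem}
\begin{proof}
A connected $\paw$-free graph is triangle-free or complete multipartite~\cite{Ol}. So these classes are tame by Theorems~\ref{t-hammer}, \ref{t-kite}, \ref{t-D}, \ref{t-s222} and~\ref{t-known}. Conversely, suppose that the mim-width is bounded and (i) fails. By (a) we may assume that $H_1\in\mathcal S$. Then $H_1\si3P_1$, so $H_2$ is co-bipartite by (b).

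Suppose that $H_1$ is a path. By (c), $H_2$ splits into a maximum clique $K$ and an independent set $I$, and each vertex of $I$ has one or two neighbours in $K$. Also $|K|\ge3$ and $|I|\le2$, and if $|I|=2$ then $I$ dominates $K$. So $H_2$ is complete, or $\overline{K_{1,r}+sP_1}$ with $s\in\{1,2\}$, or one of $\kite$, $\gem$ and $\overline{\HH}$. Parts (i) and (iii) of Theorem~\ref{t-cells} exclude $r\ge5$ and $\overline{\HH}$. If $H_1=P_5$, this gives (ii). If $H_1\si P_6$, then (e) gives $H_2\ssi\paw$ and $H_1\ssi P_7$, so (iv) holds.

Suppose that $H_1$ is a subdivided claw. By (d), $H_2$ is $K_3$, $\paw$ or $\hammer$. If $H_2=\hammer$, then $H_1$ is $2P_2$-free by (c), so (iii) holds. Otherwise $H_1$ is $(P_8,S_{1,1,5})$-free by (e). It is also $S_{2,2,3}$-free by Theorem~\ref{t-cells}(iv), as $2P_2+P_3\ssi S_{2,2,3}$. Since $H_1\notin\mathcal T$, (iv) holds.
\end{proof}

\subsection{A Consequence for Sim-Width}

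\begin{corollary}
The class of $H$-free graphs has bounded sim-width if and only if $H\ssi P_4$, $H\ssi P_1+P_3$ or $H\ssi tP_2$ for some $t$.
\end{corollary}
\begin{proof}
The proof of Lemma~\ref{l-prime} also works for sim-width. Prime $P_4$-free graphs have at most two vertices, and prime $(P_1+P_3)$-free graphs are $3P_1$-free by~\cite{Ol}. As $tP_2$-free graphs have sim-width less than $t$, the listed classes have bounded sim-width.

If $H$ is not a linear forest, then $(K_4,H)$-free graphs have unbounded mim-width by (a) and (d), and so unbounded sim-width by Lemma~\ref{l-ramsey}. Every linear forest not listed contains one of the four graphs in Theorem~\ref{t-cells}(v).
\end{proof}

\section{Conclusion}

We completed the classification for pairs of forests and for $H_1=K_r$ with $r\ge5$. We did not complete it for connected pairs or for $H_1=K_4$, where exactly the following cases remain.

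\begin{open}
Is the mim-width of $(K_3,H)$-free graphs, or equivalently of $(\paw,H)$-free graphs, bounded for $H\in\{P_7,S_{1,1,4},S_{1,2,3},S_{1,2,4},S_{1,3,3}\}$?
\end{open}

\begin{open}
Is the mim-width of $(K_4,H)$-free graphs bounded for $H\in\{P_1+P_2+P_3,\,P_1+2P_3\}$?
\end{open}

Further pairs outside these settings are also still open. Finally, our proof of Theorem~\ref{t-2p3} gives no explicit bound on the mim-width, and it would be useful to have one.

\end{document}
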